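\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\db}{\bar\partial}
\newcommand{\Dir}{{\mathsf D}}
\newcommand{\Pro}{{\mathsf P}}
\newcommand{\kos}{{\mathsf k}}
\newcommand{\oD}{\overline D}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Dom}{Dom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

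\title[An analytic direct image theorem]{An Analytic Direct Image Theorem and Toeplitz Operators on Arbitrary Singular Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi$ be a projective morphism from a complex manifold to a neighborhood of the closure of a strongly pseudoconvex domain $D$, and let $E$ be a holomorphic vector bundle. We prove that, in every degree $q$, the harmonic forms of the $\db$-Neumann problem on $\pi^{-1}(D)$ form an essentially normal Hilbert module whose $K$-homology class is that of the direct image $R^q\pi_*E$. The alternating sum of these classes is the boundary of the push forward of the Dolbeault class. No positivity of $E$ and no regularity of the boundary of $\pi^{-1}(D)$ are assumed. As a consequence, the Toeplitz index theorem of Boutet de Monvel and Douglas--Tang--Yu extends to the intrinsic Bergman space of any pure dimensional variety, with singularities allowed on the boundary and without transversality. Correction terms appear, and we show that they can be nonzero. We also prove essential normality for all polynomial ideals on the weakly pseudoconvex domains $\sum|p_j|^2<1$ given by proper polynomial maps.
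\end{abstract}
\maketitle

\section{Introduction}

For a projective morphism $\pi$ and a vector bundle $E$, the Grothendieck-Riemann-Roch theorem computes the class $\sum(-1)^qR^q\pi_*E$. In the form given by Baum, Fulton, and MacPherson \cite{bfm}, it identifies this class with the push forward, in $K$-homology, of the Dolbeault class of $E$. For a manifold with strongly pseudoconvex boundary there is an odd counterpart. Baum, Douglas, and Taylor \cite{bdt} showed that the boundary of the Dolbeault class is the Toeplitz extension of the Bergman space, and so recovered Boutet de Monvel's index theorem \cite{boutet}.

Douglas, Tang, and Yu \cite{dty} asked for a theorem that allows singularities and boundaries together. They treated a variety $Z$ that is smooth along the unit sphere and transverse to it. Two Hilbert modules are attached to such a variety.
\begin{enumerate}
\item The quotient of the Bergman space of the ball by the ideal of $Z$.
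\item The intrinsic Bergman space of $Z$, or more generally the kernel of a Dolbeault operator with the Neumann boundary condition.
\end{enumerate}
Their index theorem concerns the second module. For complete intersections they transferred it to the first.

The first module is the subject of the Arveson-Douglas conjecture. After work on varieties that are smooth near the boundary \cite{ee}, \cite{dw}, \cite{ding}, the homogeneous conjecture was proved by Bruce and Dor-On \cite{bd} and by Ding, Fang, and Tang \cite{dft1}. The latter authors then proved essential normality for all polynomial submodules on the ball \cite{dft2}. These theorems do not reach the second module once the singular set meets the boundary. The intrinsic Bergman space is then, in general, not a quotient of the ambient one. On a resolution the domain is only weakly pseudoconvex and may have singular boundary, the relevant line bundle need not be positive, and the harmonic spaces of positive degree may be infinite dimensional.

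In this article we treat the second module with no condition at the boundary, for every projective morphism, and one degree at a time.

\begin{assumption}\label{ass}
\begin{enumerate}
\item $D=\{\rho<0\}\subset\C^m$ is a bounded strongly pseudoconvex domain with smooth defining function $\rho$, and $U$ is a neighborhood of $\oD$.
\item $M$ is a closed complex submanifold of $U\times\mathbb P^l$, and $\pi:M\to U$ is the projection.
\item $E$ is a holomorphic vector bundle on $M$. Both $M$ and $E$ carry smooth Hermitian metrics.
\end{enumerate}
\end{assumption}

Components of $M$ on which $\pi$ is constant are compact and contribute only finite dimensional spaces, so we discard them. Put
\[
\Omega=\pi^{-1}(D),\quad Z=\pi(M),\quad k=\dim Z,\quad \partial Z=Z\cap\partial D,\quad \delta=-\rho .
\]
Functions on $D$ are pulled back to $\Omega$ without change of notation. Fix $s\ge0$ and give the $E$-valued $(0,q)$-forms on $\Omega$ the $L^2$ norm with weight $\delta^s$. Let $\db$ have its maximal domain. Then $\Dir_E=\db+\db^*$ is the Dolbeault operator with the Neumann condition, and it has a class $\pi_*[\Dir_E]\in K_0(Z\cap\oD,\partial Z)$. Let $\cH^q$ be its kernel in degree $q$. We write $T_f$ for the compression of a function $f$ to a subspace, and $\mu_j$ for singular values.

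A coherent sheaf $\cF$ near $\oD$ has a class $[\cF]\in K_1(\partial D\cap\supp\cF)$. To define it, write $\cF=\cO^a/\cS$ and divide the Bergman space $L^2_a(D)\otimes\C^a$ by the square integrable sections of $\cS$. Proposition \ref{prop:class} shows that this is well defined. For a polynomial ideal on the ball it is the class of the module (1).

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, the following hold.
\begin{enumerate}
\item For every $q$, the projection onto $\cH^q$ commutes with $C(\oD)$ modulo compact operators. In particular $\cH^q$ is an essentially normal $\C[z_1,\dots,z_m]$-module.
\item The operators $T_f$ on $\cH^q$ define an element of $K_1(\partial D\cap\supp R^q\pi_*E)$, and
\[
[\cH^q]=[R^q\pi_*E].
\]
\item In $K_1(\partial Z)$ we have $\partial\,\pi_*[\Dir_E]=\sum_q(-1)^q[\cH^q]$.
\item On $\cH^0$ we have $\mu_j(T_fT_g-T_{fg})=O(j^{-1/k})$ for all Lipschitz $f,g$. Every $\cH^q$ is isomorphic to a module with this property.
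\end{enumerate}
\end{theorem}

For $k\ge2$ the exponent in (4) is attained by a linear subspace in the ball.

Now let $Z\subset U$ be any analytic set of pure dimension $k\geq1$. Let $L^2_{a,s}(Z)$ be the space of holomorphic functions on $Z_{\rm reg}\cap D$ that are square integrable for $\delta^s$ times the induced volume. Let $\cO_Z^{(2)}$ be the sheaf on $Z$ of holomorphic functions on $Z_{\rm reg}$ that are locally square integrable on $Z$. Choose a resolution $\pi:M\to Z$, projective near $\oD$ and biholomorphic over $Z_{\rm reg}$, on which the $k\times k$ minors of $d\pi$ generate the ideal of a divisor $R$.

\begin{corollary}\label{cor:bergman}
The module $L^2_{a,s}(Z)$ is essentially normal and satisfies the estimate in Theorem \ref{thm:main}(4). In $K_1(\partial Z)$,
\[
[L^2_{a,s}(Z)]=[\cO_Z]+[\cO_Z^{(2)}/\cO_Z]
=\partial\,\pi_*[\Dir_{\cO(R)}]-\sum_{q\ge1}(-1)^q[R^q\pi_*\cO(R)].
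\]
\end{corollary}

The correction terms are carried by $Z_{\rm sing}\cap\partial D$. In the situation of \cite{dty} this set is empty, and $\partial\,\pi_*[\Dir_{\cO(R)}]$ is the spin$^c$ fundamental class of $\partial Z$ by \cite{bdt}. This gives back their formulas for both modules. In general the two modules have different classes (Sec. \ref{subsec:ex}).

The analytic core of the proof is the next theorem. For a coherent subsheaf $\cS\subset\pi_*E$, let $A(\cS)\subset\cH^0$ be its space of square integrable sections over $D$.

\begin{theorem}\label{thm:hankel}
Under Assumption \ref{ass}, the sections of $\cS$ defined near $\oD$ are dense in $A(\cS)$, and for Lipschitz $f$,
\begin{equation}\label{eq:hankel}
\dist\big(fu,A(\cS)\big)\le C\Lip(f)\,\|\delta^{1/2}u\|,\qquad u\in A(\cS).
\end{equation}
The map $u\mapsto\delta^{1/2}u$ on $A(\cS)$ has singular values $O(j^{-1/(2k)})$.
\end{theorem}

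For finite maps this has a consequence on weakly pseudoconvex domains. It covers the egg domains with integer exponents, where Jabbari and Tang \cite{jt} treated monomial ideals.

\begin{corollary}\label{cor:finite}
Let $(p_1,\dots,p_m):\C^n\to\C^m$ be a proper polynomial map, and let $\Omega=\{\sum|p_j|^2<1\}$. For every ideal $I\subset\C[x_1,\dots,x_n]$, the closure $\bar I$ in $L^2_a(\Omega)$ and the quotient $L^2_a(\Omega)/\bar I$ are essentially normal $\C[x_1,\dots,x_n]$-modules.
\end{corollary}

\begin{remark}
Several ideas are borrowed. Comparing an intrinsic Bergman space with a weighted ambient one comes from Beatrous \cite{be} and from \cite{dty}. Deriving essential normality from division with bounds comes from Shalit \cite{sh} and Y. Wang \cite{wang}. For polynomial ideals, Ding, Fang, and Tang \cite{dft1} combine compactness of rescaled syzygies, coefficient metrics sampled on small balls, and a $\db$-descent that goes back to H\"ormander \cite{ho}. Our Lemma \ref{lem:poly} is a variant of their division theorem, and Theorem \ref{thm:onto} uses the same descent. What we add is a class of matrix weights that is stable under syzygies, needs no curvature bound, and captures the $L^2$ norm of any projective morphism, together with the passage to harmonic forms.
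\end{remark}

The plan is the following. Sec. \ref{sec:weights} introduces the weights. Sec. \ref{sec:pres} writes $A(\cS)$ as a quotient of a weighted Bergman space on $D$ and proves Theorem \ref{thm:hankel}. Sec. \ref{sec:index} proves Theorem \ref{thm:main} and the corollaries. Sec. \ref{sec:rmk} gives examples and states what is left open. The Appendix contains two local division lemmas.

\section{Integration against tame weights}\label{sec:weights}

In this section we solve the $\db$-equation on $D$ for a class of matrix weights, and show that integration over $M$ produces weights in this class.

\subsection{Ellipsoids}
By Forn\ae ss' theorem \cite{fo}, a neighborhood of $\oD$ has a closed holomorphic embedding $\psi$ into some $\C^{m'}$, transverse to the boundary of a smooth strictly convex bounded domain $D'$ with $\psi^{-1}(D')=D$. Replacing $\pi$ by $\psi\circ\pi$ changes the $L^2$ norms to equivalent ones. Such a change, like a change of metrics, is harmless. Indeed, our commutator estimates are estimates for $\dist(fu,H)$, where $H$ is a space of holomorphic sections, a space of closed forms, or the closure of a space of exact forms. Our $K$-homology classes depend only on isomorphism classes of modules.

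We therefore assume that $U$ is bounded and convex, that the real Hessian of $\rho$ is positive definite on $\overline U$, and that $\delta\le1$. We shrink $U$ finitely many times, so that all data extend past $\overline U$. For $z\in D$ put
\[
|\eta|_z^2=\frac{|\eta|^2}{\delta(z)}+\frac{|\partial\rho(z)\eta|^2}{\delta(z)^2},\qquad
\kappa(z,x)=1+|x-z|_z,\qquad B_r(z)=\{x:|x-z|_z<r\},
\]
and let $d\lambda=\delta^{-m-1}dV$. Forms on $D$ are measured in the metric $|\cdot|_z$.

For $z,w\in D$ and $x\in U$, convexity and Taylor's formula give
\begin{equation}\label{eq:g1}
\begin{gathered}
\delta(w)\le2\kappa(z,w)\delta(z),\qquad |\rho(x)|\le C\kappa(z,x)^2\delta(z),\\
|x-z|\le\delta(z)^{1/2}\kappa(z,x),\qquad \kappa(z,x)\le C/\delta(z).
\end{gathered}
\end{equation}
Using also $|\partial\rho(z)-\partial\rho(w)|\le C|z-w|$, we get
\begin{equation}\label{eq:g2}
|\eta|_z\le C\kappa(z,w)\Big(\frac{\delta(w)}{\delta(z)}\Big)^{1/2}|\eta|_w,\qquad
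\kappa(z,x)\le C\kappa(z,w)^2\kappa(w,x).
\end{equation}
Fix $r_0$ so small that every $w\in B_{2r_0}(z)$ lies in $D$, with $\delta(w)$ and $|\cdot|_w$ within a factor $2$ of $\delta(z)$ and $|\cdot|_z$. For $\epsilon\le r_0$, an \emph{$\epsilon$-net} is a sequence $z_i$ such that the $B_\epsilon(z_i)$ cover $D$ and the $B_{2r_0}(z_i)$ have bounded overlap. Maximal separated sets provide such nets.

The volume of $B_r(z)$ is comparable to $r^{2m}\delta(z)^{m+1}$. For $T\ge4m+3$ and $0<\beta<1$,
\begin{equation}\label{eq:g3}
\int_{\C^m}\frac{dV(w)}{\kappa(z,w)^T}\le C\delta(z)^{m+1},\qquad
\int_D\frac{\delta(w)^{-\beta}}{\kappa(w,x)^T}\,d\lambda(w)\le C|\rho(x)|^{-\beta}.
\end{equation}
The first bound is a change of variables. For the second, consider the set of $w$ with $t\le\delta(w)\le2t$ and $\kappa(w,x)\le R$. It lies in $B_{CR^2}(w_0)$ for any of its points $w_0$, so its $\lambda$-measure is $O(R^{4m})$. It is empty unless $|\rho(x)|\le CR^2t$. Summing over dyadic $R$ and $t$ gives $C\sum_tt^{-\beta}\min(1,t/|\rho(x)|)$, as required.

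\subsection{Integral representation}

\begin{definition}
Let $V$ be a finite dimensional complex vector space. A \emph{tame weight} on $V$ is a smooth family of Hermitian norms $h(z)$, $z\in D$, such that for some $C,N$ and $0<\beta<1$,
\begin{gather}
|v|_{h(w)}\le C\kappa(z,w)^N|v|_{h(z)},\tag{T1}\\
\int_D\kappa(z,w)^{-N}\Big(\frac{\delta(z)}{\delta(w)}\Big)^\beta|v|_{h(w)}^2\,d\lambda(w)\le C|v|^2_{h(z)}\tag{T2}
\end{gather}
for all $v\in V$ and $z,w\in D$. We write $L^2(h)$ for the space with squared norm $\int|F|_h^2d\lambda$, and $A(h)$ for its holomorphic subspace.
\end{definition}

A continuous family of norms satisfying (T1) is uniformly equivalent to a smooth Hermitian one, by John's theorem and a partition of unity. We make this replacement without comment.

Multiplying the squared norms by $\delta^s$, $s\ge0$, preserves tameness by \eqref{eq:g1}. We write $\delta^sh$ for the result. For a fixed norm on $V$, the weight $\delta^{m+2}|v|^2$ is tame for every $\beta$, by \eqref{eq:g1} and \eqref{eq:g3}. Fixing one of the two points in (T1) gives
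\begin{equation}\label{eq:polybound}
c\,\delta(z)^N|v|\le|v|_{h(z)}\le C|v|.
\end{equation}
By (T2), bounded functions belong to $L^2(h)$.

\begin{lemma}\label{lem:schur}
If $h$ is tame and $T$ is large, then
\[
\int_D\Big(\int_D\frac{1+|w-z|_z^{1-2m}}{\kappa(z,w)^T}\,|F(z)|_{h(w)}\,d\lambda(z)\Big)^2d\lambda(w)\le C\|F\|^2_{L^2(h)}.
\]
\end{lemma}

\begin{proof}
Where $|w-z|_z<r_0$, the norms $h(w)$ and $h(z)$ are comparable and the kernel has bounded integrals in each variable. Schur's test applies there. Elsewhere the numerator is bounded. By Cauchy-Schwarz and \eqref{eq:g3}, the square of that part of the inner integral is at most
\[
C\int_D\kappa(z,w)^{-T}\big(\delta(z)/\delta(w)\big)^\beta|F(z)|^2_{h(w)}\,d\lambda(z).
\]
Integrate in $w$ and use (T2).
\end{proof}

\begin{proposition}\label{prop:kop}
Let $h$ be tame and $T$ large.
\begin{enumerate}
\item There is a scalar kernel with $|\Pi(z,w)|\le C\kappa(z,w)^{-T}$ such that $\Pi F(w)=\int\Pi(z,w)F(z)d\lambda(z)$ is a bounded projection of $L^2(h)$ onto $A(h)$. Polynomials are dense in $A(h)$.
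\item Every smooth $\db$-closed $(0,q)$-form $\Phi$ in $L^2(h)$, $q\ge1$, equals $\db\Psi$ with $\Psi$ smooth and $\|\Psi\|\le C\|\Phi\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\eta=z-w$ and
\[
S=\partial_\eta|\eta|_z^2,\qquad Q=\frac1{\delta(z)}\sum_j\frac{\partial\rho}{\partial z_j}(z)\,d\eta_j,\qquad \vartheta=1+\frac{\partial\rho(z)\eta}{\delta(z)}.
\]
Convexity gives $2\operatorname{Re}\vartheta\ge1+c|\eta|^2/\delta(z)$ for $w\in\oD$. Hence $|\vartheta|\ge c\kappa(z,w)$. The weighted Koppelman formula of Berndtsson and Andersson \cite{ba} states that
\[
\Phi=\db K\Phi+K\db\Phi+\Pi\Phi
\]
for smooth compactly supported $\Phi$, where $K$ and $\Pi$ are given by the kernels
\[
\sum_{j=0}^{m-1}c_j\frac{S\wedge(\db S)^{m-1-j}\wedge(\db Q)^j}{\vartheta^{T+j}\,|\eta|_z^{2(m-j)}},\qquad c_m\frac{(\db Q)^m}{\vartheta^{T+m}} .
\]
The second kernel is holomorphic in $w$, so $\Pi$ vanishes in positive degree.

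Measure $d\eta$ and $d\bar z$ at $z$, and $d\bar w$ at $w$. Differentiation gives $|\db Q|\le C$, $|S|\le C|\eta|_z$, and $|\db_zS|\le C\kappa$. By \eqref{eq:g1} and \eqref{eq:g2}, $|\db_wS|\le C\kappa^2$. Thus $|K|\le C\kappa^{2m-T}(1+|\eta|_z^{1-2m})$, and both operators are bounded by Lemma \ref{lem:schur}.

Since $|d\log\delta|$ is bounded, cutting off and mollifying extends the formula to all $\Phi$ with $\Phi,\db\Phi\in L^2(h)$. So $\Pi$ is a projection onto $A(h)$, and $K$ solves the equation in (2). The solution of least norm is smooth by elliptic regularity. Finally, $\Pi F$ is holomorphic near $\oD$ when $F$ has compact support, and is then a uniform limit of polynomials on $\oD$.
\end{proof}

\subsection{Weights coming from $M$}
Fix a convex open set $U'$ with $\oD\subset U'\Subset U$ and a Hermitian holomorphic vector bundle $P$ on $M$. Put $M'=\pi^{-1}(U')$ and $\kappa_z=\kappa(z,\pi(\cdot))$. The next lemma takes the place of transversality.

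\begin{lemma}\label{lem:sublevel}
There is $0<\beta<1$ such that, for all $N$, all $z\in D$, and all holomorphic sections $v$ of $P$,
\[
\int_{M'}|v|^2\kappa_z^{-N}\Big(\frac{\delta(z)}{|\rho\circ\pi|}\Big)^\beta\le C_N\int_{M'}|v|^2\kappa_z^{-N}.
\]
\end{lemma}

\begin{proof}
Let $\phi=\rho\circ\pi$ and $t=c_0\delta(z)$, with $c_0$ a small constant. Only the region $|\phi|<t$ needs attention. It is covered by relatively compact parts of finitely many charts in $M'$ that trivialize $P$, and we work in one of them.

Since $\Delta\phi\ge c|d\pi|^2$ and $d\pi$ vanishes to finite order, there is $d$ with $\max_{1\le|\alpha|\le d}|\partial^\alpha\phi|\ge c$. Put
\[
r(x)=\min_{1\le|\alpha|\le d}\Big(\frac t{|\partial^\alpha\phi(x)|}\Big)^{1/|\alpha|}\le Ct^{1/d},\qquad
\phi_x(y)=\frac{\phi(x+r(x)y)-\phi(x)}t .
\]
The functions $\phi_x$ are bounded in $C^{d+1}$ of the unit ball. Each has a derivative of order between $1$ and $d$ with modulus one at $0$. We claim that, for a small fixed $\theta$, the ball $b_x$ with center $x$ and radius $\theta r(x)$ has these properties.
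\begin{enumerate}
\item[(a)] $r$ is comparable to $r(x)$ on $b_x$.
\item[(b)] The set $\{|\phi|<\epsilon t\}$ has relative volume $O(\epsilon^{1/d})$ in $b_x$, for $\epsilon\le1$.
\item[(c)] $\kappa_z$ is comparable to $\kappa_z(x)$ on $b_x$.
\end{enumerate}
Property (a) follows from the bounds on $\phi_x$. For (b), some directional derivative of $\phi_x$ of order between $1$ and $d$ is bounded below on $|y|<\theta$. Apply the one variable sublevel estimate on lines in that direction.

For (c), let $g(y)=\pi(x+r(x)y)-\pi(x)$ and $\ell=\partial\rho(\pi x)g$. Convexity gives $2\operatorname{Re}\ell+c|g|^2\le t\phi_x\le Ct$. On $|y|\le1/2$ the Borel-Carath\'eodory inequality gives $|\ell|\le Ct|y|$, and then the Schwarz lemma gives $|g|\le Ct^{1/2}|y|$. Hence $|g|_z\le C|y|\kappa_z(x)$, which proves (c).

By (b), (c), and the mean value inequality,
\[
\int_{\frac12b_x\cap\{|\phi|<\epsilon t\}}|v|^2\kappa_z^{-N}\le C\epsilon^{1/d}\int_{b_x}|v|^2\kappa_z^{-N}.
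\]
By (a), the region is covered by balls $\frac12b_x$ for which the $b_x$ have bounded overlap. Sum over these balls and over dyadic $\epsilon$. This proves the lemma with $\beta=1/(2d)$.
\end{proof}

\begin{proposition}\label{prop:tame}
Let $V$ be a finite dimensional space of square integrable holomorphic sections of $P$ on $M'$, and let $N=4m+4$. Then
\begin{equation}\label{eq:geomweight}
|v|^2_{h(z)}=\delta(z)^s\int_{M'}|v|^2\kappa_z^{-N}
\end{equation}
is a tame weight.
\end{proposition}

\begin{proof}
We may take $s=0$. Condition (T1) follows from \eqref{eq:g2}. By Lemma \ref{lem:sublevel}, (T2) follows from
\[
\int_D\frac{(\delta(z)/\delta(w))^\beta\,d\lambda(w)}{\kappa(z,w)^{3N}\kappa(w,x)^N}
\le\frac C{\kappa(z,x)^N}\Big(1+\frac{\delta(z)^\beta}{|\rho(x)|^\beta}\Big),\qquad x\in U.
\]
Where $\kappa(z,x)\le4\kappa(z,w)$, use the second bound in \eqref{eq:g3}. Elsewhere $|x-w|_z\ge\frac34\kappa(z,x)$, so \eqref{eq:g2} gives
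\[
\kappa(w,x)^{-1}\le C\kappa(z,w)\big(\delta(w)/\delta(z)\big)^{1/2}\kappa(z,x)^{-1}.
\]
As $N/2-\beta\ge m+1$, the integrand is then at most $C\kappa(z,x)^{-N}\kappa(z,w)^{-N}\delta(z)^{-m-1}dV(w)$, by \eqref{eq:g1}. Now use the first bound in \eqref{eq:g3}.
\end{proof}

\section{Presentation of Bergman modules}\label{sec:pres}

In this section we show that $A(\cS)$ is a quotient of some $A(h)$, and deduce Theorem \ref{thm:hankel}.

\subsection{Positive bundles}
Give $M$ the K\"ahler metric $\sigma=i\partial\db|z|^2+\omega_{FS}$. It is the curvature of a metric on $\cO(1)$. Call a Hermitian bundle $P$ \emph{positive} if the curvature of $P\otimes K_M^{-1}$ is at least $\sigma\otimes\mathrm{Id}$ in the sense of Nakano. Tensoring $E$ with the Koszul complex of high powers of the homogeneous coordinates gives an exact sequence of vector bundles
\begin{equation}\label{eq:koszul}
0\longrightarrow E\longrightarrow P^0\xrightarrow{\ \kos\ }P^1\xrightarrow{\ \kos\ }\cdots\xrightarrow{\ \kos\ }P^l\longrightarrow0
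\end{equation}
in which every $P^j$ is positive.

We use the H\"ormander-Demailly theorem \cite[VIII.6.1]{de} in the following form. Let $P$ be positive on a weakly pseudoconvex K\"ahler manifold, and let $\varphi$ be smooth and plurisubharmonic. Let $\alpha\wedge u+e$ be a $\db$-closed $P$-valued $(0,q)$-form, $q\ge1$, where $\alpha$ is a $(0,1)$-form with $i\bar\alpha\wedge\alpha\le c\,i\partial\db\varphi$ on the support of $u$. Then this form equals $\db y$ with
\begin{equation}\label{eq:hd}
\int|y|^2e^{-\varphi}\le2\int\big(c|u|^2+|e|^2\big)e^{-\varphi},
\end{equation}
provided the right side is finite. In particular $R^i\pi_*P^j=0$ for $i>0$.

\subsection{Local presentations}
A \emph{normed sheaf} is a coherent sheaf $\cS$ near $\oD$ of one of two kinds.
\begin{enumerate}
\item \emph{Geometric}: $\cS\subset\pi_*E$, with $\|u\|_W^2=\int_{\pi^{-1}W}|u|^2\delta^s$.
\item \emph{Weighted}: $\cS\subset\cO\otimes V$, with $\|u\|_W^2=\int_W|u|_h^2d\lambda$ and $h$ tame.
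\end{enumerate}
In both cases $A(\cS)$ is the space of sections over $D$ of finite norm. It is closed in the ambient $L^2$ space, since coherent subsheaves are closed under locally uniform convergence.

\begin{definition}
Let $r\le r_0$. A \emph{presentation of $\cS$ at radius $r$} consists of a tame weight $(V',h')$, a surjection $\Gamma:\cO\otimes V'\to\cS$ near $\oD$, and an inner radius $0<r'<r$, such that the following hold uniformly in $z\in D$.
\begin{enumerate}
\item[(P1)] $\|\Gamma v\|_{B_{r_0}(z)}\le C|v|_{h'(z)}$ for $v\in V'$.
\item[(P2)] Every $u\in\cS(B_r(z))$ equals $\Gamma F$ on $B_{r'}(z)$, with $F$ holomorphic and $\|F\|_{B_{r'}(z)}\le C\|u\|_{B_r(z)}$.
\end{enumerate}
\end{definition}

Expand a holomorphic $F$ in an $h'(z)$-orthonormal basis. Then (P1) and the mean value inequality give
\begin{equation}\label{eq:gammabound}
\|\Gamma F\|_{B_{r_0}(z)}\le C\sup_{B_{r_0}(z)}|F|_{h'(z)}\le C\|F\|_{B_{2r_0}(z)}.
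\end{equation}

\begin{proposition}\label{prop:local}
Every normed sheaf has a presentation at every radius $r\le r_0$. For a weighted sheaf one can also arrange that $|\Gamma v(z)|_{h(z)}\le C|v|_{h'(z)}$.
\end{proposition}

\begin{proof}
\emph{Weighted sheaves.} Let the columns of $g=(g_1,\dots,g_a)$ generate $\cS$ near $\overline U$. For integers $d',N'$ to be chosen, let
\[
V'=\{gb:\ b\text{ a polynomial vector},\ \deg b\le d'\},\qquad
|v|_{h'(z)}=\sup_{x\in U}\frac{|v(x)|_{h(z)}}{\kappa(z,x)^{N'}} .
\]
Let $\Gamma$ be evaluation. The pointwise bound is clear, and it implies (P1).

We check that $h'$ is tame. Fix $z$ and $v$, and let $X\subset V$ be the closure of $\{\kappa(z,x)^{-N'}v(x):x\in U\}$. Choose a basis $e_i\in X$ of the span of $X$ with maximal determinant. All elements of $X$ have coordinates of modulus at most one in this basis. By \eqref{eq:g2},
\[
|v|_{h'(w)}\le C\kappa(z,w)^{2N'}\sum_i|e_i|_{h(w)},\qquad |e_i|_{h(z)}\le|v|_{h'(z)} .
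\]
The $e_i$ do not depend on $w$, so (T1) and (T2) pass from $h$ to $h'$.

We turn to (P2). Let $N$ be an integer that serves in \eqref{eq:polybound} and in Lemma \ref{lem:crude}, and put $t=\delta(z)^N$. Let $J$ be an isometry of $(V,h(z))$ onto a Euclidean space, so that $\|J\|\le C$ and $\|J^{-1}\|\le C/t$.

Suppose $\|u\|_{B_r(z)}=1$. Then $|Ju|\le C$ on $B_{r/2}(z)$. Lemma \ref{lem:crude} gives $t^2u=gb$ on $B_{r/4}(z)$ with $|b|\le C$. Let $\tilde g$ be the Taylor polynomial of $g$ at $z$ of degree less than $8N$. By \eqref{eq:g1}, $|g-\tilde g|\le Ct^4\kappa(z,\cdot)^{8N}$ on $U$. So $e=t^{-4}J(g-\tilde g)b$ is bounded, and
\[
t^2(Ju)-J\tilde g\,b-t^4e=0 .
\]
This is a linear system for $(Ju,b,e)$ with polynomial coefficients, of fixed size and degree. Identify $B_{r/4}(z)$ affinely with the unit ball and apply Lemma \ref{lem:poly}, which determines $d'$. On $B_{\theta r/4}(z)$ we get
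\[
(Ju,b,e)=\sum_iF_i\,(p_i,b_i,e_i),\qquad|F_i|\le C,
\]
where the $(p_i,b_i,e_i)$ are polynomial solutions of degree at most $d'$, bounded by $C\kappa(z,\cdot)^{d'}$.

Put $v_i=t^{-2}gb_i\in V'$ and $N'=d'+8N$. On $U$,
\[
Jv_i=p_i-t^2e_i+t^{-2}J(g-\tilde g)b_i=p_i+O\big(t^2\kappa(z,\cdot)^{N'}\big).
\]
Hence $|v_i|_{h'(z)}\le C$, and the section $u'=u-\sum F_iv_i$ of $\cS$ satisfies $|u'|\le Ct$. A second use of Lemma \ref{lem:crude} gives $u'=gb'$ on $B_{\theta r/8}(z)$ with $|b'|\le C$. Since $|g_j|_{h'(z)}\le C$, the function $F=\sum F_i\otimes v_i+\sum b'_j\otimes g_j$ satisfies (P2).

\emph{The sheaf $\pi_*P$, with $P$ positive.} Let $g=(g_1,\dots,g_a)$ generate $\pi_*P$ near $\overline U$, and choose $U'\Subset U''\Subset U$. By Cartan's Theorem B, every holomorphic section $v\in L^2(M,P)$ equals $gb$ over $U''$ for some holomorphic $b\in L^2(U'')$. The solution $b=\Lambda v$ of least norm is linear in $v$, and is bounded by the closed graph theorem.

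Let $V'$ consist of the sections $gb$ on $M'$ with $\deg b<2m+2$. Give it the weight \eqref{eq:geomweight}, which is tame by Proposition \ref{prop:tame}. Condition (P1) is clear.

For (P2), suppose that $\int_{\pi^{-1}B_r(z)}|u|^2=1$. Let $\iota$ be an affine map of the unit ball onto $B_r(z)$, and put $\xi=\iota^{-1}\circ\pi$. Let $\chi$ be a cut-off function on the unit ball, equal to one on the half ball. On $M\times\{|\zeta|<1/4\}$, apply \eqref{eq:hd} to $\db\chi(\xi)\wedge u$ with
\[
\varphi=m\log(|\xi-\zeta|^2+\epsilon)+\log(1+|\xi|^2),
\]
after multiplying the metric of $P$ by $e^{-|\zeta|^2}$. The second term of $\varphi$ controls $\db\chi(\xi)$, and $\varphi$ is bounded on the support of this form.

Let $y$ be a weak limit of the solutions as $\epsilon\to0$. Then $\Phi=\chi(\xi)u-y$ is holomorphic. Since $|\xi-\zeta|^{-2m}$ is not locally integrable in $\zeta$, we have $\Phi(x,\xi(x))=u(x)$ for $|\xi(x)|<1/4$. The mean value inequality in $\zeta$ gives
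\[
\int_M|\Phi(\cdot,\zeta)|^2\kappa_z^{-2m-2}\le C,\qquad|\zeta|\le1/8 .
\]
By \eqref{eq:g1}, the norm of $\Lambda\Phi(\cdot,\zeta)$ is at most $C\delta(z)^{-m-1}$. Let $b_\zeta$ be its Taylor polynomial at the point $\iota(\zeta)$, of degree less than $2m+2$. Put $F(\iota(\zeta))=gb_\zeta\in V'$. Then $F$ is holomorphic and $\Gamma F=u$ on $B_{r/8}(z)$. On $M'$,
\[
|\Phi(\cdot,\zeta)-gb_\zeta|\le C\delta(z)^{-m-1}|\pi-\iota(\zeta)|^{2m+2}\le C\kappa_z^{2m+2}.
\]
Therefore $|F|^2_{h'(z)}\le C\delta(z)^s$, which is (P2).

\emph{General geometric sheaves.} By \eqref{eq:koszul} we may regard $\cS$ as a subsheaf of $\pi_*P^0$. Take a presentation $\Gamma$ of $\pi_*P^0$ at radius $r$. Compose it with a presentation of the weighted sheaf $\Gamma^{-1}\cS$ at the inner radius of $\Gamma$. Condition (P2) is immediate. Condition (P1) follows from \eqref{eq:gammabound} and the pointwise bound.
\end{proof}

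\subsection{Global presentations}

\begin{theorem}\label{thm:onto}
For a presentation of $\cS$ at radius $r_0$, the map $\Gamma:A(h')\to A(\cS)$ is bounded, and every $u\in A(\cS)$ equals $\Gamma F$ with $\|F\|\le C\|u\|$.
\end{theorem}

\begin{proof}
Boundedness follows by summing \eqref{eq:gammabound} over a net. Put $\Gamma_0=\Gamma$, with weight $h_0=h'$ and inner radius $r_1$. For $1\le j\le m$, choose a presentation $\Gamma_j$ of the weighted sheaf $\ker\Gamma_{j-1}$ at radius $r_j/4$, with weight $h_j$, inner radius $r_{j+1}$, and the pointwise bound of Proposition \ref{prop:local}.

Take an $\epsilon$-net $z_i$ with $\epsilon$ much smaller than $r_{m+1}$. Take a partition of unity $\chi_i$, supported in $B_{2\epsilon}(z_i)$, with $|d\chi_i|\le C$. We consider tuples $(i_0,\dots,i_j)$ for which the supports have a common point. By induction on $j$, (P2) gives holomorphic functions $F_{i_0\dots i_j}$ on $B_{r_{j+1}}(z_{i_0})$ with
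\[
\Gamma_0F_i=u,\qquad \Gamma_jF_{i_0\dots i_j}=\sum_a(-1)^aF_{i_0\dots\widehat{i_a}\dots i_j},\qquad
\|F_{i_0\dots i_j}\|\le C\sum_a\|u\|_{B_{r_0}(z_{i_a})}.
\]
Indeed, the alternating sum is defined on $B_{r_j/4}(z_{i_0})$ and lies in $\ker\Gamma_{j-1}$. The smooth forms
\[
\Phi_j=\sum\chi_{i_0}\,\db\chi_{i_1}\wedge\dots\wedge\db\chi_{i_j}\,F_{i_0\dots i_j}
\]
satisfy $\|\Phi_j\|_{L^2(h_j)}\le C\|u\|$, $\Gamma_0\Phi_0=u$, and $\db\Phi_j=\Gamma_{j+1}\Phi_{j+1}$ for $j<m$.

The form $\Phi_m$ has top degree, so it is closed. Using Proposition \ref{prop:kop}(2), solve $\db\Psi_m=\Phi_m$. Then solve $\db\Psi_j=\Phi_j-\Gamma_{j+1}\Psi_{j+1}$ for $j=m-1,\dots,1$. Each right side is closed, because consecutive maps $\Gamma_j$ compose to zero. It is also smooth and has norm $O(\|u\|)$. The function $F=\Phi_0-\Gamma_1\Psi_1$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hankel}}\label{subsec:hankel}
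We prove the density statement and \eqref{eq:hankel} for both kinds of normed sheaves, with $\pi$ the identity in the weighted case. Density follows from Theorem \ref{thm:onto} and Proposition \ref{prop:kop}(1).

The weight $\delta h'$ gives a presentation of $\cS$ for the norm $\|\delta^{1/2}\cdot\|$. So $u=\Gamma F$ with $F$ holomorphic and $\|\delta^{1/2}F\|\le C\|\delta^{1/2}u\|$. Take $\Pi$ from Proposition \ref{prop:kop} for $\delta h'$, with $T$ large. Then $u'=\Gamma\Pi(fF)$ is a section of $\cS$ over $D$. Since $\Pi F=F$,
\[
(fu-u')(x)=\int_D\Pi(z,\pi x)\big(f(\pi x)-f(z)\big)\,\Gamma\big(F(z)\big)(x)\,d\lambda(z).
\]
Here $F(z)$ is regarded as a constant vector. For $\pi x\in B_{r_0}(w)$ we have $\kappa(z,w)\le C\kappa(z,\pi x)^2$ by \eqref{eq:g2}. Minkowski's inequality, \eqref{eq:g1}, and (P1) give
\[
\|fu-u'\|_{B_{r_0}(w)}\le C\Lip(f)\int_D\kappa(z,w)^{-(T-1)/2}\,\delta(z)^{1/2}|F(z)|_{h'(w)}\,d\lambda(z).
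\]
Square this and integrate against $d\lambda(w)$. Lemma \ref{lem:schur} yields $\|fu-u'\|\le C\Lip(f)\|\delta^{1/2}u\|$. In particular $u'\in A(\cS)$, and \eqref{eq:hankel} follows.

For the singular values, take an $r_0$-net and keep the points for which $B_{r_0}(z_i)$ meets $Z$. We claim that $O(t^{-k})$ of them satisfy $t\le\delta(z_i)\le2t$. Choose a smooth convex increasing function $\chi$, equal to the identity near $0$, with $\chi',\chi''>0$ on $[-4,-1/2]$. The form $\omega=i\partial\db\chi(\rho/t)$ is nonnegative, and it dominates $c|\cdot|^2_{z_i}$ on $B_{2r_0}(z_i)$ for these points. If $Z'$ is a component of $Z$ of dimension $k'$, Stokes' theorem gives
\[
\int_{Z'\cap D}\omega^{k'}=t^{-k'}\int_{Z'\cap D}(i\partial\db\rho)^{k'} .
\]
By Lelong's lower bound for volume, $B_{2r_0}(z_i)$ contributes at least a fixed constant whenever $B_{r_0}(z_i)$ meets $Z'$. This proves the claim.

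By \eqref{eq:gammabound} and Taylor expansion, the map $F|_{B_{2r_0}(z_i)}\mapsto\Gamma F|_{B_{r_0}(z_i)}$ has at most $C\log_+^m(C/\tau)$ singular values above $\tau$. Hence the number of singular values of $\delta^{1/2}\Gamma$ above $\tau$ is at most
\[
C\sum_{t\text{ dyadic}}t^{-k}\log_+^m(Ct^{1/2}/\tau)\le C\tau^{-2k}.
\]
As $\Gamma$ is onto, the theorem follows. \qed

\begin{remark}\label{rmk:uniform}
For a weighted sheaf, the proof uses $h$ only through (T1), (T2), and \eqref{eq:polybound}. So the constant in \eqref{eq:hankel} is uniform over weights that satisfy these with common constants.
\end{remark}

\section{An odd index theorem for projective morphisms}\label{sec:index}

In this section we pass from holomorphic sections to harmonic forms, and identify the $K$-homology classes.

Call a closed subspace $H$ of an $L^2$ space \emph{essentially reducing} if its projection commutes with $C(\oD)$ modulo compact operators. Equivalently, $\dist(fu_\nu,H)\to0$ for every smooth $f$ and every weakly null sequence $u_\nu\in H$. Every $A(\cS)$ is essentially reducing, by \eqref{eq:hankel} and Montel's theorem.

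\subsection{The $\db$-equation on $\Omega$}
Let $P$ be positive. The function $-\log\delta$ is a plurisubharmonic exhaustion of $\Omega$. By \eqref{eq:hd}, the $L^2$ Dolbeault complex of $P$ with weight $\delta^s$ is therefore exact in positive degree.

Let $G$ be the operator that projects onto the closed forms and then takes the least solution of the $\db$-equation. Put $G=0$ in degree zero. Let $\Pro_0$ be the Bergman projection in degree zero, and zero in other degrees. On $\Dom\db$,
\begin{equation}\label{eq:homotopy}
1-\Pro_0=\db G+G\db .
\end{equation}

\begin{lemma}\label{lem:compact}
Let $f\in C^\infty(\C^m)$, and let $u_\nu\to0$ weakly in the graph norm of $\db$. Then $\db f\wedge u_\nu=\db y_\nu+y'_\nu$, where $y_\nu$ and $y'_\nu$ tend to $0$ in norm.
\end{lemma}

\begin{proof}
By \eqref{eq:homotopy}, we can take $y_\nu=G(\db f\wedge u_\nu)$ and $y_\nu'=-G(\db f\wedge\db u_\nu)$. So it suffices to prove that $G(\db f\wedge u_\nu)\to0$ for all such sequences. We use descending induction on the degree. The top degree is trivial.

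The operator $G^*$ maps $L^2$ boundedly into $\ker\db\cap\Dom\db^*$. By interior ellipticity, $G\chi$ is compact for $\chi\in C_c^\infty(\Omega)$. Given $t>0$, take $0\le\chi\le1$ equal to one where $\delta\ge t$. It remains to treat $u'_\nu=(1-\chi)u_\nu$.

By induction, $e_\nu=G(\db f\wedge\db u'_\nu)\to0$. The form $\db f\wedge u'_\nu+e_\nu$ is closed. Apply \eqref{eq:hd} with $\varphi=e^{\rho/t}-s\log\delta$. The first term lies between $0$ and $1$, and $i\partial\bar f\wedge\db f\le Ct\,i\partial\db\varphi$ where $\delta\le t$. Hence
\[
\limsup_\nu\|G(\db f\wedge u'_\nu)\|\le Ct^{1/2}\sup_\nu\|u_\nu\| .
\]
Now let $t\to0$.
\end{proof}

\subsection{The modules of harmonic forms}
Let $\mathcal B^q\subset\mathcal Z^q\subset\pi_*P^q$ be the image and kernel sheaves of $\kos$. Then $\mathcal Z^q/\mathcal B^q=R^q\pi_*E$.

\begin{proposition}\label{prop:harm}
The space $\cH^q$ is essentially reducing. As a Hilbert module it is isomorphic to $A(\mathcal Z^q)/A(\mathcal B^q)$.
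\end{proposition}

\begin{proof}
Let $\mathcal T$ be the total complex of $L^2$ forms with values in $P^\bullet$, with differential $d=\db+\kos$ and the usual signs. It contains the Dolbeault complex $\mathcal L$ of $E$, and the complex $\mathcal A=A(\pi_*P^\bullet)$.

The cycles of $\mathcal A$ are the spaces $A(\mathcal Z^q)$. The closures of its boundaries are the spaces $A(\mathcal B^q)$, by Theorem B and the density statement of Theorem \ref{thm:hankel}. We now retract $\mathcal T$ onto each of the two subcomplexes.

The bounded chain map $W=1-dG-Gd=\Pro_0-\kos G-G\kos$ equals $\Pro_0$ in form degree zero, and otherwise lowers the form degree. So $I=W^{\dim M+1}$ is a bounded chain projection onto $\mathcal A$. Moreover $1-I=dG'+G'd$ with $G'$ bounded.

Next, split \eqref{eq:koszul} smoothly. This gives bundle maps $\mathsf t:P^j\to P^{j-1}$ with $\kos\mathsf t+\mathsf t\kos=1-\mathsf e$, where $\mathsf e$ is a projection of $P^0$ onto $E$. The chain map $W'=1-d\mathsf t-\mathsf td$ is a bounded bundle map. It equals $\mathsf e$ for $j=0$, and otherwise lowers $j$. So $I'=W'^{\,l+1}$ is a chain projection onto $\mathcal L$. It is homotopic to the identity and commutes with all functions.

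Thus both inclusions induce module isomorphisms on cycles modulo the closure of boundaries. For $\mathcal L$ this quotient is $\cH^q$, which proves the second assertion.

Let $H$ be either the space of cycles of $\mathcal T$ or the closure of its boundaries. Let $u_\nu\in H$ be weakly null. Then $u_\nu=Iu_\nu+dv_\nu$, where $v_\nu=G'u_\nu$ is weakly null in the graph norm. We have $\dist(fIu_\nu,H)\to0$, because $A(\mathcal Z^q)$ and $A(\mathcal B^q)$ are essentially reducing. By Lemma \ref{lem:compact},
\[
f\,dv_\nu=d(fv_\nu)-\db f\wedge v_\nu=d(fv_\nu-y_\nu)+\kos y_\nu-y_\nu',
\]
and the last two terms tend to zero. So $H$ is essentially reducing.

Applying $I'$ gives the same conclusion for the cycles of $\mathcal L$ and for the closure of its boundaries. The projection onto $\cH^q$ is the difference of the projections onto these two spaces.
\end{proof}

\subsection{The class of a coherent sheaf}
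Let $\cS$ be a normed sheaf, $\cS'$ a coherent subsheaf, and $\cF=\cS/\cS'$. The space $Q=A(\cS)\ominus A(\cS')$ is essentially reducing. So $f\mapsto T_f$ is a $*$-homomorphism from $C(\oD)$ to the Calkin algebra of $Q$. It kills $\delta$ and every holomorphic function that annihilates $\cF$. Hence it factors through $C(\partial D\cap\supp\cF)$, and defines $[Q]\in K_1(\partial D\cap\supp\cF)$.

Isomorphic essentially normal modules give unitarily equivalent extensions. This follows from the Fuglede-Putnam theorem and polar decomposition; see \cite[Sec. 4.3]{dty}.

\begin{proposition}\label{prop:class}
The class $[Q]$ depends only on $\cF$. The resulting class $[\cF]$ is additive in short exact sequences.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:onto}, $Q$ is isomorphic to $A(h')/A(\Gamma^{-1}\cS')$. So we may assume that $\cS=\cO\otimes V$, with a tame weight $h$. We deform the weight by
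\[
|v|^2_{h_\tau}=(1-\tau)|v|_h^2+\tau\delta^{m+2}|v|^2,\qquad0\le\tau\le1 .
\]
These weights satisfy the conditions of Remark \ref{rmk:uniform}. Embed $L^2(h_\tau)$ isometrically in $L^2(d\lambda)\otimes V$ by the matrix $h_\tau^{1/2}$. Let $\Pro_\tau$ be the projection onto the image of $A(\cS')$, formed with $h_\tau$.

The family $\Pro_\tau$ is strongly continuous, for two reasons. First, if $u$ is a section defined near $\oD$, then $h_\tau^{1/2}u$ is continuous in $\tau$, and these vectors are dense in the range of $\Pro_\tau$. Second, if $\tau_\nu\to\tau$, then weak limits of vectors from the ranges of $\Pro_{\tau_\nu}$ lie in the range of $\Pro_\tau$, by Montel's theorem.

If $\tau_\nu\to\tau$ and $u_\nu$ is weakly null, then $\Pro_{\tau_\nu}u_\nu\to0$ locally uniformly. Thus $\delta^{1/2}\Pro_{\tau_\nu}u_\nu\to0$ in norm. By \eqref{eq:hankel}, also $(1-\Pro_{\tau_\nu})f\Pro_{\tau_\nu}u_\nu\to0$. Together with strong continuity, this shows that $\delta\Pro_\tau$ and $[\Pro_\tau,f]$ are norm continuous families of compact operators.

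The same holds with $\cS$ in place of $\cS'$. Compression to the difference of the two projections therefore gives an extension of $C(\partial D\cap\supp\cF)$ by $C([0,1],\mathcal K)$. By homotopy invariance \cite{ka}, we may replace $h$ by $\delta^{m+2}|\cdot|^2$.

For this weight, every matrix holomorphic near $\oD$ acts boundedly. Given two surjections $\cO\otimes V_i\to\cF$, each lifts through the other by Theorem B. The lifts induce mutually inverse isomorphisms of the quotient modules. This proves the first assertion.

For $\cS''\subset\cS'\subset\cS$, the space $A(\cS)\ominus A(\cS'')$ is the orthogonal sum of the essentially reducing spaces $A(\cS)\ominus A(\cS')$ and $A(\cS')\ominus A(\cS'')$. This proves additivity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Parts (1) and (2) are Propositions \ref{prop:harm} and \ref{prop:class}.

By Theorem \ref{thm:hankel}, the projection $\Pro$ onto $A(\cS)$ satisfies $\mu_j([\Pro,f])=O(j^{-1/(2k)})$ for every geometric sheaf. So does the difference of two such projections. Part (4) follows from Proposition \ref{prop:harm} and the identity $T_{fg}-T_fT_g=\Pro f(1-\Pro)g\Pro$.

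For (3), first let $P$ be positive and $f$ smooth. Put $R_t=(\Dir_P+it)^{-1}$ for real $t\neq0$. Since $R_t\db$ is bounded, Lemma \ref{lem:compact} shows that $R_t(\db f\wedge)R_t$ is compact. We have $[\Dir_P,f]=\db f\wedge-(\db\bar f\wedge)^*$. Hence $[f,R_t]=R_t[\Dir_P,f]R_t$ is compact, with norm $O(t^{-2})$. It follows that
\[
\arctan\Dir_P=\tfrac12\int_1^\infty(R_t+R_{-t})\,dt
\]
commutes with $f$ modulo compact operators.

The Dolbeault complex of $P$ has closed range, so the nonzero spectrum of $\Dir_P$ stays away from $0$. Therefore $\operatorname{sign}\Dir_P$ also commutes with $C(\oD)$ modulo compact operators. Its part from even to odd forms represents $\pi_*[\Dir_P]$, and is a surjective partial isometry with kernel $A(\pi_*P)$. The boundary of a relative cycle given by a partial isometry is the class of its kernel minus that of its cokernel \cite{bdt}. So $\partial\,\pi_*[\Dir_P]=[\pi_*P]$.

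The class of $\Dir_E$ in $KK(C_0(\Omega),\C)$ depends only on the underlying smooth bundle, and is additive \cite{bdt}, \cite[Ch. 10, 11]{hr}. By \eqref{eq:koszul} and Proposition \ref{prop:class},
\[
\partial\,\pi_*[\Dir_E]=\sum_j(-1)^j[\pi_*P^j]=\sum_q(-1)^q[R^q\pi_*E].
\]
Now apply (2). \qed

\subsection{Proof of Corollaries \ref{cor:bergman} and \ref{cor:finite}}
Let $1_R$ be the canonical section of $\cO(R)$. For a suitable smooth metric on $\cO(R)$, the induced volume of $Z$ pulls back to $|1_R|^2dV_M$. Square integrable holomorphic sections extend across proper analytic subsets of a manifold. So $u\mapsto(\pi^*u)1_R$ identifies $L^2_{a,s}(Z)$ with $\cH^0$, and $\cO^{(2)}_Z$ with $\pi_*\cO(R)$. Corollary \ref{cor:bergman} follows from Theorem \ref{thm:main} and additivity.

For Corollary \ref{cor:finite}, let $\pi=(p_1,\dots,p_m)$ and let $D$ be the ball. The graph of $\pi$ is closed in $\C^m\times\mathbb P^n$, so Assumption \ref{ass} holds. The set $\pi^{-1}(\oD)$ is polynomially convex. By Theorem B, the Oka-Weil theorem, and Theorem \ref{thm:hankel}, we have $\bar I=A(\pi_*(I\cO))$.

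Let $\Pro$ be the projection onto $\bar I$, and let $X$ be multiplication by $x_j$ on $\bar I$. Consider the $C^*$-subalgebra of the Calkin algebra generated by $X$ and the $T_f$, $f\in C(\oD)$. The $T_f$ are central, because $[\Pro,f]$ is compact.

Since $\pi$ is finite, $x_j$ satisfies a monic equation over $\C[p_1,\dots,p_m]$. So in every irreducible representation, $X$ is a hyponormal operator with finite spectrum. By Putnam's inequality \cite{pu} it is normal there. Hence $[X^*,X]=\Pro x_j(1-\Pro)\bar x_j\Pro$ is compact, and so is $[\Pro,x_j]$. The same holds for the unit ideal. Taking the difference of the two projections gives the assertion for the quotient. \qed

\section{Concluding remarks}\label{sec:rmk}

\subsection{Two examples}\label{subsec:ex}
In both examples $D$ is the ball of $\C^3$ and $L=\{z_1=z_2=0\}$. The class $[\cO_L]$ is that of a weighted shift of index $-1$, and generates $K_1(\partial L)=\mathbb Z$.

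Let $\pi$ be the blow-up of $L$, with exceptional divisor $Y$, and let $E=\cO(2Y)$. Then $R^1\pi_*E\cong\cO_L$. By Theorem \ref{thm:main}, $T_{z_3}$ is Fredholm of index $-1$ on $\cH^1$. In particular $\cH^1$ is infinite dimensional. The compact resolvent in positive degree, which is used in \cite{bdt} and \cite{dty}, is not available here.

Next let $Z=\{z_1^3=z_2^2z_3\}$, which is singular along $L$. Near a nonzero point of $L$, it is the product of a disc and the cusp $t\mapsto(t^2,t^3)$. There $\cO_Z^{(2)}$ consists of the functions with at most a simple pole in $t$. So $\cO_Z^{(2)}/\cO_Z$ has generic length two along $L$, with basis $t^{-1},t$. Filter it by powers of the ideal of $L$. Sheaves with finite support have class zero, so Corollary \ref{cor:bergman} gives
\[
[L^2_{a,s}(Z)]-[\cO_Z]=2[\cO_L]\quad\text{in }K_1(\partial Z).
\]
The cuspidal cubic is homeomorphic to $S^2$, and $\partial Z$ is a circle bundle over it with Euler number $\pm3$. Thus $K_1(\partial Z)=\mathbb Z\oplus\mathbb Z/3$, and the fiber $\partial L$ generates the torsion subgroup. The difference above is therefore nonzero. So the equality between the classes of the intrinsic module and the quotient module, proved in \cite{dty}, fails for a hypersurface with singularities on the sphere.

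\subsection{What is left open}
We have not proved Theorem \ref{thm:main} for proper maps that are not projective. Projectivity supplies the K\"ahler metric and the resolution \eqref{eq:koszul}. For $q\ge1$ we obtain the singular value estimate only after an isomorphism of modules. Finally, our forms of positive degree are measured in a smooth metric on $M$. We make no claim about harmonic forms of positive degree for the degenerate metric pulled back from $Z$.

\section{Appendix: two division lemmas}

\begin{lemma}\label{lem:crude}
Let $g$ be a matrix holomorphic near $\oD$. There is $N$ with the following property. For $r\le r_0$ and $z\in D$, every bounded section $u$ of the image sheaf of $g$ on $B_r(z)$ equals $gb$ on $B_{r/2}(z)$, with $b$ holomorphic and $|b|\le C_r\delta(z)^{-N}\sup|u|$.
\end{lemma}

\begin{proof}
Extend $g_0=g$ to an exact sequence of holomorphic matrices $g_0,g_1,\dots,g_m$ on $U$. We use two theorems of Malgrange \cite[Ch. VI]{ma}, \cite[Ch. VI]{to}: smooth germs are flat over analytic germs, and an analytic matrix has closed range on $C^\infty(U)$. So the sequence is exact on $C^\infty(U)$, with closed ranges. By the open mapping theorem, for each $j$ there is $j'$ such that an element of a range, supported in $D$, has a preimage whose $C^j(\oD)$ norm is controlled by the $C^{j'}$ norm of the element.

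Choose cut-off functions $\chi_0,\dots,\chi_m$, supported in $B_{7r/8}(z)$ and equal to one on $B_{3r/4}(z)$, with $\chi_j=1$ near the support of $\chi_{j+1}$. Solve successively
\[
g_0\Phi_0=\chi_0u,\qquad g_{j+1}\Phi_{j+1}=\chi_{j+1}\db\Phi_j .
\]
On the convex set $B_{3r/4}(z)$, use H\"ormander's theorem to solve $\db\Psi_m=\Phi_m$, and then $\db\Psi_j=\Phi_j-g_{j+1}\Psi_{j+1}$ for $j=m-1,\dots,1$. The function $b=\Phi_0-g_1\Psi_1$ is holomorphic and $gb=u$.

Only a fixed number of derivatives of $u$ and the $\chi_j$ are used. Each costs a factor $C_r/\delta(z)$. The mean value inequality for $b$ costs one more fixed power.
\end{proof}

\begin{lemma}\label{lem:poly}
Given $m$ and $d$, there are $d'$, $C$, and $\theta>0$ with the following property. Let $p$ be any polynomial matrix on $\C^m$ of size and degree at most $d$. Let $u$ be holomorphic on the unit ball, with $|u|\le1$ and $pu=0$. Then $u=\sum_{i\le d'}F_iq_i$ on the ball of radius $\theta$, where the $F_i$ are holomorphic, $|F_i|\le C$, and the $q_i$ are polynomial solutions of $pq_i=0$ with degree at most $d'$ and coefficients bounded by $C$.
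\end{lemma}

\begin{proof}
Otherwise there are pairs $(p_\nu,u_\nu)$, of one fixed size, for which the conclusion fails with $d'=C=1/\theta=\nu$. Homogenize the entries of $p_\nu$ to degree $d$, and let $L_\nu$ be the graded kernel. By Hermann's bound \cite{he}, the modules $L_\nu$ are generated in degrees bounded independently of $\nu$.

Pass to a subsequence along which each graded piece of $L_\nu$ converges in a Grassmannian. The limits form a graded submodule $L$. Choose $e$ so that $L$ and all $L_\nu$ are generated in degrees at most $e$. Choose bases of their pieces of degree $e$, forming the columns of matrices $q_\nu\to q$.

These matrices generate $L_\nu$ and $L$ in all degrees from $e$ on. So in each fixed degree $q_\nu$ and $q$ have the same rank for large $\nu$, and their kernels converge. Hence a matrix $t$ of homogeneous generators of $\ker q$ is a limit of matrices $t_\nu$ with $q_\nu t_\nu=0$.

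Now dehomogenize. By flatness, $\operatorname{im}t=\ker q$ and $\operatorname{im}q_\nu=\ker p_\nu$ as analytic sheaves. By Theorem B, $u_\nu=q_\nu x_\nu$ for some holomorphic $x_\nu$ on the ball. Douady's theorem on privileged neighborhoods \cite[\S7]{do} gives a compact polycylinder $\Delta$ around $0$, inside the ball, with the following property. On functions continuous on $\Delta$ and holomorphic inside, $q$ has closed range and $\ker q=\operatorname{im}t$.

So for every such function $x$ there is $y$ with $\|x-ty\|\le C\|qx\|$ and $\|y\|\le C\|x\|$. For large $\nu$ this gives
\[
\|x-t_\nu y\|\le C\|q_\nu x\|+\tfrac12\|x\|.
\]
Replacing $x$ by $x-t_\nu y$ does not change $q_\nu x$. Iterating from $x_\nu$, we reach $F$ with $q_\nu F=u_\nu$ and $\|F\|\le3C$ on $\Delta$. For large $\nu$ this contradicts the choice of $(p_\nu,u_\nu)$.
\end{proof}

\end{document}
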